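\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem 1.1}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\len}{\operatorname{length}}
\newcommand{\vk}{\vec\kappa}

\begin{document}

\title{Delayed regularity of planar curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if two disjoint embedded plane curves move by curve shortening flow and bound a region of area $A$, then the regularity of one controls the regularity of the other after any delay longer than $A/\pi$. This establishes the delayed parabolic regularity principle proposed by Sobnack and Topping, with its sharp threshold, for both closed and noncompact curves.
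\end{abstract}

\maketitle

\section{Introduction}

A basic question about a geometric flow is how little one needs to know about the initial data in order to bound the solution at a later time. Gage and Hamilton \cite{GH} and Grayson \cite{Gr} showed that under curve shortening flow an embedded closed plane curve stays smooth until it shrinks to a point. Ecker and Huisken bounded the curvature of an evolving graph by a local Lipschitz constant of the initial data \cite{EH}, and Lauer bounded the length of an evolving Jordan curve in terms of the number of times the initial curve crosses strips in the plane \cite{La}. These estimates take effect as soon as the flow starts.

No such estimate is possible when only an area is known. A long thin finger of area $A$ loses area at the rate $\pi$, so it survives until time $A/\pi$ however thin it is. In \cite{ST}, Sobnack and Topping proposed that this is the only obstruction. Their \emph{delayed parabolic regularity principle} concerns two disjoint properly embedded curves, both compact or both noncompact, that evolve by the flow and bound a region of area $A$. It predicts that once the time $A/\pi$ has passed, the regularity of one curve is controlled by that of the other. They proved this when one curve is a static line and the other is a graph over it.

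We will prove the principle in general. Call an embedded curve \emph{$r$-regular} if its curvature is at most $1/r$ in absolute value and $|p-q|\geq\frac12\min\{\ell(p,q),r\}$ for any two of its points, where $\ell$ is the distance along the curve.

\begin{thm}\label{main}
Let $A,r>0$ and $T>A/\pi$. There exists $r'=r'(A,r,T)>0$ with the following property. Let $\alpha$ and $\beta$ be disjoint embedded curve shortening flows on $[0,T]$, either of nested closed curves or of uniformly proper lines, such that the region between them has constant area at most $A$. In the closed case, suppose that $\alpha_T$ and $\beta_T$ have length at least $r$. If $\alpha_0$ is $r$-regular, then $\beta_T$ is $r'$-regular.
\end{thm}

The constant $r'$ depends neither on the shape of $\beta_0$ nor on an upper bound for the length or diameter of either curve. It is obtained by compactness and is not explicit. The lower bound on length keeps closed curves away from their extinction time. The informal statement in \cite{ST} compares the two curves at the same instant, and this cannot be taken literally. Proposition \ref{sharp} shows that, however long the curves have been flowing, $\alpha$ must be controlled more than $A/\pi$ before the time at which $\beta$ is estimated.

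Theorem \ref{main} rests on the following estimate. The \emph{depth} of a point of $\beta_t$ is the length of a shortest path that joins it to $\alpha_t$ within the region between the curves.

\begin{thm}\label{informal}
Suppose that the curvature of $\alpha$ is bounded. After time $A/\pi$, the length of the part of $\beta$ that lies at a definite depth is bounded, on average in time, independently of $\beta_0$.
\end{thm}

The precise statement is Theorem \ref{deep}. Taking $\alpha$ to be a straight line in Theorem \ref{main} and rescaling, we can remove the graph hypothesis from the setting of \cite{ST}.

\begin{cor}
Let $\beta$ be a uniformly proper flow of embedded lines that is disjoint from a straight line and bounds with it a region of constant area $A$. For $t>A/\pi$ the curvature of $\beta_t$ is bounded in terms of $A$ and $t$. For $t\geq 2A/\pi$ it is at most $C/\sqrt t$, where $C$ is an absolute constant.
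\end{cor}

Sobnack and Topping have also shown, by a Harnack inequality, that a curve with radial ends becomes a graph after an explicit time \cite{ST2}. We know of no earlier proof of the principle for a general moving curve $\alpha$.

The method comes from the homotopy theory of planar sets, where length is also unavailable. Cannon, Conner, and Zastrow replaced length by \emph{total oscillation}, a weighted count of crossings \cite{CCZ}. Kent showed that each homotopy class of paths in a planar continuum has a unique representative of least total oscillation, and that these taut paths vary continuously \cite{K}. He then compared two maps by joining them with taut paths. We compare $\beta$ with $\alpha$ in the same way. Our region has smooth boundary, so the taut paths are shortest paths and the existence theory of \cite{K} is not needed. We count crossings, not of parallel lines, but of the fronts orthogonal to these paths, which follow a finger however it winds.

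In Section \ref{osc} we show that each crossing of a front by $\beta$ drains area from behind the front at the rate $\pi/2$, up to diffusion and drift terms. A finger crosses each front twice, which gives the threshold $A/\pi$ and Theorem \ref{informal}. In Section \ref{local} we show that strands which are separated at one time remain separated and have bounded curvature. In Section \ref{final} we use Theorem \ref{informal} and the strong maximum principle to find a time at which the strands of $\beta$ are separated, completing the proof of Theorem \ref{main}.

\section{Definitions and the depth function}

We write $B_R(x)$ for an open Euclidean ball and $B_R=B_R(0)$. The curvature vector of a curve is $\vk$, its signed curvature is $\kappa$, and $ds$ is arclength. On a closed curve, $\ell(p,q)$ is the length of the shorter arc from $p$ to $q$.

\begin{defn}
A \emph{flow} on $[a,b]$ is a smooth proper map $\gamma:J\times[a,b]\to\R^2$, where $J$ is a circle, the real line, or a compact interval, such that each $\gamma(\cdot,t)$ is an embedding and the normal component of $\partial_t\gamma$ is $\vk$. We speak of flows of \emph{closed curves}, \emph{lines}, or \emph{arcs}, and write $\gamma_t$ for the curve at time $t$. For lines, properness on $J\times[a,b]$ is the \emph{uniform properness} of Peachey \cite{P}. A \emph{material point} is a point of $\gamma_t$ moving with velocity $\vk$.
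\end{defn}

Time derivatives on a curve are taken along material points. Thus $\partial_t\,ds=-\kappa^2ds$, and material arcs never lengthen. The function $|x-x_0|^2+2t$ satisfies the heat equation on $\gamma_t$. Hence, for closed curves and lines, the function $\zeta=(R^2-|x-x_0|^2-2t)_+^3$ satisfies
\begin{equation}\label{brakke}
\frac{d}{dt}\int_{\gamma_t}\zeta\,ds\leq-\int_{\gamma_t}\zeta\kappa^2\,ds;
\end{equation}
see \cite{E}. We also use the interior estimates of \cite{EH}. A bound on the curvature of a flow gives bounds on all its derivatives away from the initial time and the spatial boundary, so sequences of pointed flows with bounded curvature subconverge smoothly there.

\begin{defn}
A \emph{pair} $(\alpha,\beta)$ consists of two flows on $[0,T]$, either of nested closed curves or of lines, such that $\alpha_t\cap\beta_t=\emptyset$ and the closed region $\Sigma_t$ between them has finite area independent of $t$. This number is the \emph{area} of the pair. (For closed curves it is automatically constant.) The region $\Sigma_t$ is homeomorphic to an annulus or to $\R\times[0,1]$. On $\partial\Sigma_t$ we take $\kappa$ positive where $\Sigma_t$ is convex, so the outward normal velocity is $-\kappa$.

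For a closed set $S\subset\Sigma_t$, let $d_S(x)$ be the length of a shortest path in $\Sigma_t$ from $S$ to $x$. The \emph{depth} is the function $d=d_{\alpha_t}$. A \emph{source} is a point of $\alpha_t$, a compact arc of $\alpha_t$, or all of $\alpha_t$ when this curve is closed. A \emph{material source} is a source $S_t$ made of material points.
\end{defn}

When $\alpha$ has bounded curvature its material points have bounded speed, so by properness they exist on all of $[0,T]$.

A shortest path in a closed planar region with smooth boundary is $C^{1,1}$ when parameterized by arclength; see \cite{ABB,Ly}. It can only bend around parts of the boundary that are retreating. This is the content of the next lemma.

\begin{lem}\label{derivative}
Let $(\alpha,\beta)$ be a pair with $|\kappa|\leq\Lambda$ on $\alpha$, and let $S_t$ be a material source. Then $d_{S_t}(x)$ is locally Lipschitz in $(x,t)$, and its partial derivative in $t$ is at most $\Lambda$ almost everywhere.
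\end{lem}

\begin{proof}
Extend the curvature vector of $\partial\Sigma_t$ to a smooth time-dependent vector field $X$ on the plane. On compact sets and for small $h$, its flow $\Psi_h$ carries $\Sigma_t$ to $\Sigma_{t+h}$ and $S_t$ to $S_{t+h}$, and changes lengths by a factor $1+O(h)$. This gives the Lipschitz property.

Let $(x,t)$ be an interior point of differentiability, and let $c:[0,L]\to\Sigma_t$ be a unit speed shortest path from $S_t$ to $x$. Then $\nabla d_{S_t}(x)=c'(L)$. Differentiating $d_{S_{t+h}}(\Psi_h(x))\leq\len(\Psi_h\circ c)$ at $h=0$ gives
\[
\partial_td_{S_t}(x)+\langle X(x),c'(L)\rangle\leq\int_0^L\langle (X\circ c)',c'\rangle
=\Bigl[\langle X\circ c,c'\rangle\Bigr]_0^L-\int_0^L\langle X\circ c,c''\rangle .
\]
Off the boundary $c''=0$. The distance from $c$ to $\partial\Sigma_t$ is $C^{1,1}$ near the contact set, so its first two derivatives vanish almost everywhere on that set. It follows that $c''=\vk=X$ almost everywhere there. The last integral is therefore nonnegative, and $|X(c(0))|\leq\Lambda$.
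\end{proof}

We record three elementary facts about a single time, which we omit from the notation.

\begin{lem}\label{topology}
Suppose that $\Sigma$ has area at most $A$.
\begin{enumerate}[(i)]
\item Every point of $\Sigma$ is joined to $\partial\Sigma$ by a segment in $\Sigma$ of length at most $\sqrt{A/\pi}$.
\item If $\beta$ is closed, then $\min_\beta d\leq2\sqrt{A/\pi}$. If $\beta$ is a line, then $\liminf d=0$ along each end of $\beta$.
\item Let $\sigma$ be a path in $\Sigma$ joining distinct points $p,q\in\beta$. There is an arc $I\subset\beta$ with endpoints $p,q$ such that every path in $\Sigma$ from $I$ to $\alpha$ meets $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
A disc in $\Sigma$ has radius at most $\sqrt{A/\pi}$, which proves (i). For closed curves, a shortest segment from $\alpha$ to $\beta$ is the diameter of a disc in $\Sigma$. For lines, finiteness of the area gives circles $\partial B_{R_j}$ with $R_j\to\infty$ that are transverse to $\partial\Sigma$ and meet $\Sigma$ in sets of length tending to $0$. Fix a crosscut of the strip $\Sigma$ from $\alpha$ to $\beta$. For large $j$ the circle separates it from both ends, so it contains an arc in $\Sigma$ from $\alpha$ to $\beta$ on each side of the crosscut. This proves (ii).

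For (iii), recall that two paths in a disc meet if their endpoints alternate on the boundary. This proves the claim for a strip. For an annulus, suppose that both arcs contain points joined to $\alpha$ by paths missing $\sigma$. Connect the ends of these paths through the open region beyond $\alpha$. The result is a path that misses $\sigma$, whose endpoints alternate with $p,q$, and that lies with $\sigma$ in one of the two discs of the sphere bounded by $\beta$. This is impossible.
\end{proof}

\section{Total oscillation of the depth}\label{osc}

\begin{defn}
A \emph{weight} is a smooth nondecreasing function $\varphi$ on $[0,\infty)$ that vanishes near $0$ and equals a constant $\varphi_\infty$ near infinity. If $f\geq0$ is locally Lipschitz on a union of curves $I$, its \emph{total oscillation} is
\[
\cT_\varphi(f,I)=\int_0^\infty\varphi'(\rho)\,\#\{p\in I\mid f(p)=\rho\}\,d\rho .
\]
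\end{defn}

This is the total variation of $\varphi\circ f$ on $I$. In particular, it is lower semicontinuous under locally uniform convergence of $f$.

The next lemma adapts the inequality of Fiala and Hartman for the length of parallel curves \cite{F,Ha}. What matters for us is the term contributed by the boundary. We first treat polygons, where the fronts are explicit.

\begin{lem}\label{polygon}
Let $\Sigma$ be a connected closed planar surface with locally finite polygonal boundary, and let $S\subset\Sigma$ be finite and nonempty. Let $Q_\rho=\{d_S\leq\rho\}$, let $w(\rho)$ be the length of the front $\{d_S=\rho\}$, and let $k(\rho)$ be the sum of the signed exterior angles of $\Sigma$ at its vertices in $Q_\rho$. For $\rho>0$ outside a locally finite set, $Q_\rho$ is a compact surface, the front meets $\partial\Sigma$ in finitely many points $x_i$, and
\begin{equation}\label{fiala}
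w'(\rho)\leq2\pi\chi(Q_\rho)-k(\rho)-\sum_i(\theta_i+\cot\theta_i),
\end{equation}
where $\theta_i\in(0,\pi/2]$ and $\sin\theta_i=|\partial_sd_S(x_i)|$. The function $w$ has no upward jumps.
\end{lem}

\begin{proof}
Let $V$ consist of $S$ and the vertices of $\Sigma$. Shortest paths are polygonal and bend only at vertices. Thus $d_S(x)$ is the minimum of $f_v(x)=d_S(v)+|x-v|$ over those $v\in V$ for which the segment $[v,x]$ lies in $\Sigma$. In particular $d_S$ is semialgebraic on bounded polygonal sets, and each front is a finite union of points and circular arcs centered in $V$. Outside a locally finite set of values of $\rho$, the pattern of these arcs is locally constant and their endpoints move smoothly.

A \emph{final direction} at $x$ is the direction in which a shortest path from $S$ arrives at $x$. At a point inside an edge, each final direction has nonnegative outward normal component. We also discard the values of $d_S$ at the points of $V$, at points with two opposite or three distinct final directions, and at points of edges with a normal final direction or two distinct final directions. These points form a locally finite set. Indeed, opposite directions occur at no more than one point of each segment $[v,v']$, and a normal direction occurs only at the foot of a perpendicular. Three distinct directions give a transverse solution of $f_v=f_{v'}=f_{v''}$. Two distinct directions on an edge have different tangential components, so they give a transverse solution of $f_v=f_{v'}$ on that edge.

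For the remaining $\rho$, the front is a compact one-manifold made of circular arcs that are convex as seen from $Q_\rho$. Let $\tau$ be the sum of their angles. The front is $C^1$ at points with one final direction. At a point with two final directions, making an angle $\omega_j\in(0,\pi)$, the set $\{d_S>\rho\}$ has a convex corner with exterior angle $\omega_j$. At $x_i$, let $\theta_i$ be the interior angle of $\{d_S>\rho\}$. The final direction there has outward normal component $\cos\theta_i$ and tangential component $\pm\sin\theta_i$, so $0<\theta_i\leq\pi/2$. Since the front moves with unit normal speed,
\[
w'=\tau-\sum_j2\tan(\omega_j/2)-\sum_i\cot\theta_i .
\]
The Gauss--Bonnet formula for $Q_\rho$ reads
\[
2\pi\chi(Q_\rho)=\tau-\sum_j\omega_j+\sum_i\theta_i+k(\rho).
\]
As $2\tan(\omega/2)\geq\omega$, we obtain \eqref{fiala}.

Finally, $w(\rho)=\sum_v(\rho-d_S(v))_+\,a_v(\rho)$, where $a_v(\rho)$ is the measure of the set of directions in which a shortest path to $v$ can be continued by a segment to a shortest path of length $\rho$. Each $a_v$ is nonincreasing for $\rho>d_S(v)$, so $w$ has no upward jumps.
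\end{proof}

We return to the region $\Sigma$ of a pair at a fixed time. For a source $S$, put $\chi_S=0$ if $S$ is a closed curve and $\chi_S=1$ otherwise, and define
\[
\cD_\varphi(S)=2\pi\chi_S\varphi_\infty+\int_\Sigma\varphi''(d_S)\,dx-\int_{\partial\Sigma}\bigl(\varphi_\infty-\varphi(d_S)\bigr)\kappa\,ds .
\]
Both integrands have compact support, since $S$ is compact.

\begin{prop}\label{static}
Let $S$ be a source, $\varphi$ a weight, and $I\subset\partial\Sigma$ a finite, possibly empty, union of compact arcs. Then
\[
\cD_\varphi(S)\geq\int_I\varphi'(d_S)\,ds+\frac\pi2\,\cT_\varphi(d_S,\partial\Sigma\setminus I).
\]
\end{prop}

\begin{proof}
Inscribe finer and finer polygons in $\partial\Sigma$ to obtain regions $\Sigma_n$. Using a collar of the boundary, choose homeomorphisms $h_n:\Sigma\to\Sigma_n$ that tend to the identity and whose local bi-Lipschitz constants tend to $1$. Let $S_n$ be a finite subset of $h_n(S)$ that is $1/n$-dense along $h_n(S)$. Then $d_{S_n}\circ h_n\to d_S$ locally uniformly.

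For $\rho>1/n$ the set $Q_\rho\subset\Sigma_n$ contains $h_n(S)$ and is connected. If $S$ is a closed curve, then $Q_\rho$ is not a disc. Hence $\chi(Q_\rho)\leq\chi_S$. On $(0,\pi/2]$ we have
\[
\theta+\cot\theta\geq\frac\pi2\qquad\text{and}\qquad\theta+\cot\theta\geq\frac1{\sin\theta},
\]
since $\theta+\cot\theta$ is decreasing and $\theta\sin\theta+\cos\theta$ is increasing. In \eqref{fiala}, use the second bound at the points $x_i\in h_n(I)$ and the first at the others. Multiply by $\varphi'(\rho)$ and integrate. Since $w$ has no upward jumps and $|\nabla d_{S_n}|=1$ almost everywhere,
\[
\int\varphi'w'\,d\rho\geq-\int\varphi''w\,d\rho=-\int_{\Sigma_n}\varphi''(d_{S_n})\,dx .
\]
The integral of $\varphi'k$ is the integral of $\varphi_\infty-\varphi(d_{S_n})$ against the exterior angles. The terms $\varphi'/\sin\theta_i$ integrate to $\int_{h_n(I)}\varphi'(d_{S_n})\,ds$. For large $n$ this gives the asserted inequality on $\Sigma_n$, with the exterior angles in place of $\kappa\,ds$.

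The exterior angles have locally bounded total mass and converge weakly to $\kappa\,ds$. The area and length integrals converge, and total oscillation is lower semicontinuous. The proposition follows.
\end{proof}

For the rest of this section, $(\alpha,\beta)$ is a pair on $[0,T]$ of area at most $A$, and $|\kappa|\leq\Lambda$ on $\alpha$. For a material source $S_t$, the function
\[
G(t)=\int_{\Sigma_t}\bigl(\varphi_\infty-\varphi(d_{S_t})\bigr)\,dx
\]
is Lipschitz by Lemma \ref{derivative}. The same lemma and the first variation of area give, for almost every $t$,
\begin{equation}\label{G}
G'(t)\geq\cD_\varphi(S_t)-2\pi\chi_{S_t}\varphi_\infty-\int_{\Sigma_t}(\varphi''+\Lambda\varphi')(d_{S_t})\,dx .
\end{equation}

\begin{prop}\label{dynamic}
Let $\varphi$ be a weight, and put
\[
F(t)=\int_{\Sigma_t}\varphi(d)\,dx,\qquad
H(t)=\max\Bigl\{\frac\pi2\,\cT_\varphi(d,\beta_t),\ \int_{\beta_t}\varphi'(d)\,ds\Bigr\}.
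\]
For $0\leq a\leq b\leq T$,
\[
F(b)+\int_a^bH(t)\,dt\leq F(a)+(b-a)A\sup|\varphi''+\Lambda\varphi'| .
\]
\end{prop}

\begin{proof}
For closed curves take $S_t=\alpha_t$. Proposition \ref{static}, with $I=\emptyset$ and with $I=\beta_t$, gives $\cD_\varphi(S_t)\geq H(t)$. Since $F+G$ is constant, it remains to integrate \eqref{G}.

For lines, exhaust $\alpha_t$ by an increasing sequence of compact material arcs $S^j_t$, and let $G_j$ be the corresponding functions. We claim that for each $t$
\begin{equation}\label{liminf}
\liminf_{j\to\infty}\bigl(\cD_\varphi(S^j_t)-2\pi\varphi_\infty\bigr)\geq H(t).
\end{equation}
By Lemma \ref{topology}(ii), $\beta_t$ is exhausted by compact arcs $I$ at whose endpoints $\varphi(d)=0$. Fix such an arc. For large $j$ we have $d_{S^j_t}=d$ on $I$. The function $\varphi(d_{S^j_t})$ runs from $0$ to $\varphi_\infty$ along each of the two components of $\beta_t\setminus I$ and each of the two components of $\alpha_t\setminus S^j_t$. Thus $\frac\pi2\cT_\varphi(d_{S^j_t},\partial\Sigma_t\setminus I)\geq2\pi\varphi_\infty$. Applying Proposition \ref{static} with $\emptyset$ and with $I$, we find
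\[
\cD_\varphi(S^j_t)-2\pi\varphi_\infty\geq\max\Bigl\{\frac\pi2\,\cT_\varphi(d,I),\ \int_I\varphi'(d)\,ds\Bigr\},
\]
which proves \eqref{liminf}.

Now integrate \eqref{G} over $[a,b]$. Fatou's lemma applies because $\cD_\varphi(S^j_t)\geq0$. The area of $\Sigma_t$ is finite and constant, so $G_j(b)-G_j(a)\to F(a)-F(b)$ by dominated convergence.
\end{proof}

\begin{thm}\label{deep}
Let $A/\pi<t_0<T$ and $0<\eta\leq1$. There exists $C=C(A,\Lambda,\eta,t_0,T)$ such that every pair on $[0,T]$ of area at most $A$, with $|\kappa|\leq\Lambda$ on $\alpha$, satisfies
\[
\int_{t_0}^T\len\{p\in\beta_t\mid d(p)\geq\eta\}\,dt\leq C .
\]
\end{thm}

\begin{proof}
Fix a weight $\Phi$ that equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$, and let $\varphi(\rho)=\Phi(\rho/D)$. Since $\pi t_0>A$, we can choose $D\geq2\sqrt{A/\pi}$, depending only on $A,\Lambda,t_0$, so large that
\[
A+t_0A\sup|\varphi''+\Lambda\varphi'|<\pi t_0 .
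\]
Whenever $\beta_t$ has a point of depth at least $2D$, Lemma \ref{topology}(ii) gives $\cT_\varphi(d,\beta_t)\geq2$, and so $H(t)\geq\pi$. As $0\leq F\leq A$, Proposition \ref{dynamic} shows that this cannot happen at every $t\in[0,t_0]$. Hence there is $t_*\leq t_0$ such that $d<2D$ on $\beta_{t_*}$. By Lemma \ref{topology}(i), $d\leq3D$ on $\Sigma_{t_*}$.

For $N>1$ choose a new weight with $0\leq\varphi'\leq1$, with $\varphi'=1$ on $[\eta,N]$, and with $|\varphi''|\leq4/\eta$. For this weight $F(t_*)\leq3DA$. Proposition \ref{dynamic} on $[t_*,T]$ gives
\[
\int_{t_0}^T\len\{p\in\beta_t\mid\eta\leq d(p)\leq N\}\,dt\leq3DA+TA(4/\eta+\Lambda).
\]
Let $N\to\infty$.
\end{proof}

Point sources control the remaining part of $\beta$.

\begin{cor}\label{length}
Let $A/\pi<t_1<T$, $0<r\leq1$, and $R>0$. There exists $C=C(A,r,t_1,T,R)$ such that, if $\alpha_t$ is $r$-regular for all $t$, then for every $x\in\R^2$
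\[
\sup_{t_1\leq t\leq T}\len\bigl(\beta_t\cap B_R(x)\bigr)+\int_{t_1}^T\int_{\beta_t\cap B_R(x)}\kappa^2\,ds\,dt\leq C .
\]
\end{cor}

\begin{proof}
Here $\Lambda=1/r$. Let $y(t)$ be a material point of $\alpha$. For small $\epsilon>0$ take a weight with $0\leq\varphi'\leq1$, $\varphi'=1$ on $[\epsilon,1]$, and $\varphi_\infty\leq2$, such that $\varphi''\leq4/\epsilon$ on $[0,\epsilon]$ and $\varphi''\leq0$ elsewhere. Then $\int_{\Sigma_t}\varphi''(d_{y(t)})\,dx\leq4\pi\epsilon$ and $0\leq G\leq2A$. Integrate \eqref{G}, use Proposition \ref{static} with a large set $I\subset\beta_t$, and let $\epsilon\to0$. We obtain
\begin{equation}\label{point}
\int_0^T\len\{p\in\beta_t\mid d_{y(t)}(p)\leq1\}\,dt\leq2A+4\pi T+\Lambda AT .
\end{equation}

Let $R_1^2=R^2+2T+1$. Choose a maximal set of points $y_1,\dots,y_N$ of $\alpha_0\cap B_{R_1+1+\Lambda T}(x)$ at mutual Euclidean distance at least $r/4$. The number $N$ is bounded in terms of $R,r,T$. By regularity, every point of $\alpha_0$ in this ball is within arclength $r/2$ of some $y_i$, and the corresponding material points remain so. Therefore each $p\in\beta_t\cap B_{R_1}(x)$ with $d(p)<1/2$ satisfies $d_{y_i(t)}(p)\leq1$ for some $i$.

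Let $t_0=\frac12(A/\pi+t_1)$. Theorem \ref{deep} and \eqref{point} bound $\int_{t_0}^{T}\len(\beta_t\cap B_{R_1}(x))\,dt$. So this length is bounded at some time in $[t_0,t_1]$. Integrate \eqref{brakke}, with radius $R_1$, from that time. Since $\zeta\geq1$ on $B_R(x)\times[0,T]$, the corollary follows.
\end{proof}

\section{Separated strands}\label{local}

This section concerns a single flow. Our aim is a local criterion for regularity, together with a description of how that criterion can fail.

\begin{defn}
A curve is \emph{$(c,\lambda)$-separated} in a set $U$ if $|p-q|\geq c\min\{\ell(p,q),\lambda\}$ for all points $p,q$ of the curve that lie in $U$. For $T>0$ we put $R_T=1+\sqrt{5+2T}$.
\end{defn}

If an arc of length $\ell$ has $\int|\kappa|\,ds\leq\omega<\pi$, then its tangents lie within $\omega/2$ of a fixed direction. Its endpoints therefore satisfy
\begin{equation}\label{chord}
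|p-q|\geq\ell\cos(\omega/2).
\end{equation}

The following is a localized form of Huisken's distance comparison principle \cite{H2}. The use of a concave function of $\ell$ follows Andrews and Bryan \cite{AB}.

\begin{lem}\label{comparison}
Let $c,T>0$ and $0<\lambda\leq1$. Let $\gamma$ be a flow on $[0,T']$, where $T'\leq T$, of lines, of closed curves of length greater than $2\lambda$, or of arcs whose endpoints stay outside $B_{R_T}$. If $\gamma_0$ is $(c,\lambda)$-separated in $B_{R_T}$, then every $\gamma_t$ is $(c',\lambda)$-separated in $B_2$, where $c'=c'(c,\lambda,T)>0$.
\end{lem}

\begin{proof}
Write $R=R_T$. Fix a smooth concave nondecreasing function $f$ with $f(\ell)=\ell$ on $[0,\lambda/2]$ and $f$ constant on $[\lambda,\infty)$. Then $\frac12\min\{\ell,\lambda\}\leq f\leq\min\{\ell,\lambda\}$ and $f'/f\leq1/\ell$. Choose $N>1+4\sup|f''/f|$. For $p,q\in\gamma_t$ put
\[
z=|q-p|,\quad m=\tfrac12(p+q),\quad h=5+2T-|m|^2-2t,\quad W=\epsilon e^{-Nt}f\bigl(\ell(p,q)\bigr)h_+^2 .
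\]
We will show that $W<z$ for all $p\neq q$ if $\epsilon=\epsilon(c,T)$ is small. This suffices, because $h\geq1$ when $p,q\in B_2$.

Suppose first that $\epsilon R^4<\min\{c,\cos(3/2)\}$. If $W\geq z>0$, then $h>0$ and $z<1$, so $p,q\in B_R$. The ratio $W/z$ extends continuously to the diagonal, and it is less than $1$ there and at $t=0$. If the claim fails, properness gives a first time $t>0$ and interior points $p\neq q$ with $W=z$. Near this configuration $z-W$ is smooth. It has a spatial minimum there, and $\partial_t(z-W)\leq0$.

Orient the curve so that $\ell$ is measured from $p$ to $q$, and let $\mathbf t_p,\mathbf t_q$ be the unit tangents. Put $w=(q-p)/z$, $a=\langle w,\mathbf t_p\rangle$, and $b=\langle w,\mathbf t_q\rangle$. The first order conditions are $a=-\partial_pW$ and $b=\partial_qW$, where the derivatives are in arclength. Now $h\leq R^2$ and $|\partial_ph|,|\partial_qh|\leq R$, while $\partial_p\ell+\partial_q\ell=0$. Hence
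\[
|a|,|b|\leq3R^2\epsilon h,\qquad|a-b|\leq4RW/h,\qquad|a^2-b^2|\leq24R^3\epsilon W .
\]
Take $\epsilon$ so small that $3R^4\epsilon\leq1/2$ and $24R^3\epsilon\leq1$.

Move $q$ forward along the curve at unit speed. Move $p$ at unit speed in whichever direction makes the components of the two velocities perpendicular to $w$ have the same sign. Denote derivatives in this variation by dots. Then $\dot\ell\in\{0,2\}$, $\ddot\ell=0$, and
\[
\ddot z=\langle w,\vk_q-\vk_p\rangle+\frac1z\Bigl(\sqrt{1-b^2}-\sqrt{1-a^2}\Bigr)^2\leq\partial_tz+W .
\]
Also $\ddot m=\partial_tm$ and $|\dot m|\leq1$, so $\ddot h\geq\partial_th$. Using $\partial_t\ell=-\int_p^q\kappa^2ds$ and completing the square in $\dot h/h$, we find
\begin{align*}
\frac{\ddot W-\partial_tW}{W}
&\geq N+\dot\ell^2\frac{f''}f+4\dot\ell\,\frac{f'}f\frac{\dot h}h+2\frac{\dot h^2}{h^2}+\frac{f'}f\int_p^q\kappa^2ds\\
&>1+\frac{f'}f\Bigl(\int_p^q\kappa^2ds-8\frac{f'}f\Bigr).
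\end{align*}
Since $z=W<\ell\cos(3/2)$, inequality \eqref{chord} gives $\int_p^q|\kappa|\,ds>3$. Thus $\int_p^q\kappa^2ds\geq9/\ell\geq9f'/f$, and $\ddot W-\partial_tW>W$. It follows that $\partial_t(z-W)>\ddot z-\ddot W\geq0$, a contradiction.
\end{proof}

A standard blow-up argument, as in \cite{W}, converts separation into a curvature bound. We use Huisken's monotonicity formula \cite{H1,E}. For a flow of complete curves with bounded curvature and linear length growth, it states that
\[
\Theta(\tau)=\int_{\gamma_{-\tau}}\frac{e^{-|x|^2/4\tau}}{\sqrt{4\pi\tau}}\,ds
\quad\text{satisfies}\quad
\Theta'(\tau)=\int_{\gamma_{-\tau}}\Bigl|\vk+\frac{x^\perp}{2\tau}\Bigr|^2\frac{e^{-|x|^2/4\tau}}{\sqrt{4\pi\tau}}\,ds .
\]

\begin{prop}\label{curvature}
Under the hypotheses of Lemma \ref{comparison}, $|\kappa|\leq C/\sqrt t$ on $\gamma_t\cap B_1$, where $C=C(c,\lambda,T)$.
\end{prop}

\begin{proof}
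Otherwise there are such flows for which the maximum of $|\kappa|\min\{2-|x|,\sqrt t\}$ over the part of the flow in $B_2$ tends to infinity. Translate a maximum point to the origin of space-time and rescale so that $|\kappa|=1$ there. The rescaled flows have $|\kappa|\leq2$ on backward parabolic cylinders whose radii tend to infinity. A subsequence converges to a flow of complete curves on $(-\infty,0]$ with $|\kappa|\leq2$ and $|\kappa|=1$ at the origin. By Lemma \ref{comparison}, the limit satisfies $|p-q|\geq c'\ell(p,q)$ for all $p,q$.

For this limit $\Theta$ is bounded and nondecreasing, and $\Theta(0+)=1$. Choose $\tau_j\to\infty$ with $\tau_j\Theta'(\tau_j)\to0$. The curves $\tau_j^{-1/2}\gamma_{-\tau_j}$ meet a fixed ball, since $\Theta\geq1$. Their arclength parametrizations, based in that ball, are uniformly bi-Lipschitz and locally bounded in $W^{2,2}$. They therefore subconverge locally in $C^1$ to an unbounded curve satisfying $\vk=-x^\perp/2$. Along such a curve $\kappa e^{-|x|^2/4}$ is constant and $|\kappa|\leq|x|/2$, so $\kappa=0$. The limit curve is thus a line through the origin, and dominated convergence gives $\Theta(\tau_j)\to1$.

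Hence $\Theta$ is constant, and every curve $\tau^{-1/2}\gamma_{-\tau}$ satisfies $\vk=-x^\perp/2$. By the same reasoning it is straight. This contradicts $|\kappa|=1$ at the origin.
\end{proof}

\begin{cor}\label{criterion}
Let $c>0$, $0<\lambda\leq1$, and $0<\tau\leq t\leq T$. Let $\gamma$ be a flow on $[0,T]$ of lines or of closed curves of length greater than $2\lambda$. Suppose that for each $x\in\R^2$ there is a time in $[0,t-\tau]$ at which $\gamma$ is $(c,\lambda)$-separated in $B_{R_T}(x)$. Then $\gamma_t$ is $r'$-regular, where $r'=r'(c,\lambda,\tau,T)>0$.
\end{cor}

\begin{proof}
By Lemma \ref{comparison} and Proposition \ref{curvature}, $\gamma_t$ is $(c',\lambda)$-separated in the whole plane and $|\kappa|\leq1/r_1$, where we may take $c'\leq1/2$ and $r_1\leq\lambda$. If $\ell(p,q)\leq r_1$, then $|p-q|\geq\ell(p,q)/2$ by \eqref{chord}. Otherwise $|p-q|\geq c'r_1$. Take $r'=2c'r_1$.
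\end{proof}

Corollary \ref{length} allows $\beta$ to have many strands in a ball. The next lemma bounds the curvature of all of them for a short time, however close together they are.

\begin{lem}\label{short}
There is an absolute constant $C_*$ with the following property. Let $M\geq1$, $R\geq6$, and $0<\tau\leq(80M)^{-2}$. Let $\gamma$ be a flow of closed curves or lines on $[0,\tau]$ such that
\[
\int_0^t\int_{\gamma_{t'}\cap B_R}\kappa^2\,ds\,dt'\leq Mt\qquad\text{for all }t\leq\tau .
\]
Then $|\kappa|\leq C_*/\sqrt t$ on $\gamma_t\cap B_{R-5}$.
\end{lem}

\begin{proof}
Letting $t\to0$ gives $\int_{\gamma_0\cap B_R}\kappa^2ds\leq M$. Put $b=1/(4M)$. An arc of $\gamma_0$ of length $2b$ centered in $B_{R-1}$ has $\int|\kappa|\,ds<1$. By \eqref{chord} it does not close up, and it is $(\frac12,\lambda)$-separated for every $\lambda$.

We first show that material points move little. Follow a material point starting in $B_{R-1}$ until time $\tau$, or until $\int\kappa^2dt$ reaches $1$ along it. Call the point \emph{slow} if it reaches time $\tau$. In either case it travels at most $\sqrt\tau$, so it stays in $B_R$. Its length element is $\exp(-\int\kappa^2dt)$ times the initial one. Thus the points that are not slow contribute at least $1-e^{-1}>1/2$ times their initial length to the double integral, and their initial length is at most $2M\tau$. Every point of $\gamma_0\cap B_{R-2}$ therefore lies between two slow points, each within arclength $3M\tau$ of it. Material arcs do not lengthen, so such a point exists until time $\tau$ and moves at most $\sqrt\tau+6M\tau<2\sqrt\tau$.

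Let $p\in\gamma_0$ satisfy $|p|\leq R-3$, and consider the material arc of initial length $2b$ centered at $p$. Its endpoints stay at distance at least $b/2-2\sqrt\tau\geq8\sqrt\tau$ from $p$. Translate $p$ to the origin and take $2\sqrt\tau$ as the unit of length. Since $R_{1/4}<4$, Proposition \ref{curvature} applies to this flow of arcs with $c=1/2$, $\lambda=1$, and $T=1/4$. The material point starting at $p$ stays in the unit ball, so $|\kappa|\leq C_*/\sqrt t$ along it.

It remains to see that no other point enters $B_{R-5}$. Remove the trajectories just considered from the space-time domain of $\gamma$. By properness, the function $|x|^2+3t$ attains a minimum on the closure of what is left, if anything is left. It is a strict supersolution of the heat equation. So the minimum occurs at time $0$ or on a trajectory starting on $\partial B_{R-3}$, and is at least $(R-4)^2$. Hence $|x|>R-5$ at the remaining points.
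\end{proof}

When the curvature is bounded, separation can only fail along a long doubled arc.

\begin{lem}\label{double}
Let $R,K,\tau>0$. Let $\gamma^n$ be flows of closed curves or lines on $[-\tau,0]$ with uniformly bounded curvature in $B_{R+K+4}$, and suppose that $\gamma^n_0$ is not $(1/n,1)$-separated in $B_R$. Let $g_n:\R\to\gamma^n_0$ be unit speed parametrizations, periodic in the closed case. After passing to a subsequence, there are $u_n,v_n\in\R$ such that
\[
\sigma\mapsto g_n(u_n+\sigma)-g_n(v_n-\sigma)
\]
tends to $0$ in $C^1([-K,K])$.
\end{lem}

\begin{proof}
Choose $p_n,q_n$ violating separation. Then $|p_n-q_n|\to0$, while $\ell(p_n,q_n)$ is bounded below by \eqref{chord}. The curve thus contains disjoint arcs of definite length and bounded curvature centered at $p_n$ and $q_n$. Their tangent lines at these points must become parallel. Hence the normal line at $p_n$ meets the second arc at a distance tending to $0$. Replace $q_n$ by the first point of the curve after $p_n$ on this normal segment. Again $\ell(p_n,q_n)$ is bounded below, and the tangent lines become parallel. The open segment from $p_n$ to $q_n$ now lies on one side of the curve, so the oriented tangents become opposite. Write $p_n=g_n(u_n)$ and $q_n=g_n(v_n)$.

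For $|\sigma|<K+1$, let $X_n(\sigma,t)$ and $Y_n(\sigma,t)$ be the material points that are at $g_n(u_n+\sigma)$ and $g_n(v_n-\sigma)$ at time $0$. They stay in $B_{R+K+3}$ for a definite time before $0$. A subsequence converges smoothly to solutions $X$ and $Y$. Let $E$ be the set of $\sigma$ at which $X(\cdot,0)$ and $Y(\cdot,0)$ have the same value and the same derivative. It is closed and contains $0$.

Near a point of $E$, and for times slightly before $0$, both limits are graphs over their common tangent line. The approximating graphs are disjoint, because they are pieces of one embedded curve that traverses them in opposite directions. So the limit graphs are ordered, and they touch at time $0$. By the strong maximum principle they coincide at time $0$. Both parametrizations have unit speed, so $E$ is open. Therefore $X(\cdot,0)=Y(\cdot,0)$.
\end{proof}

\section{The area determines the delay}\label{final}

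We first check that no delay of $A/\pi$ or less is enough. We need the following results of Sobnack and Topping about the graphical flow $y(x,t)$ starting from a nonnegative Lipschitz function with finite integral $A_0$. The flow preserves the integral and the ordering of initial data \cite[Lemma 2.3 and Corollary 2.5]{ST}. It satisfies $\arctan|y_x|\leq A_0/(4t)+\pi/4$ \cite[Theorem 1.2]{ST}. For each $A_0>0$ there is a sequence of such flows with $\sup y^n(\cdot,A_0/\pi)\to\infty$ \cite[Theorem 1.1]{ST}.

\begin{prop}\label{sharp}
Let $A>0$ and $T\geq A/\pi$. There are pairs $(\alpha^n,\beta^n)$ on $[0,T]$ of area $A$ such that the maximal curvature of $\beta^n_T$ tends to infinity, although for each $\delta>0$ the curves $\alpha^n_t$ with $T-A/\pi+\delta\leq t\leq T$ are uniformly regular. If $T=A/\pi$, then $\alpha^n$ can be taken to be a static line.
\end{prop}

\begin{proof}
Take the flows $y^n$ with $A_0=\pi T$, and let $z^n$ start from $(1-A/A_0)y^n(\cdot,0)$. For $t>0$ we have $z^n<y^n$ by the strong maximum principle, and the area between the graphs is $A$. Let $\alpha^n_t$ and $\beta^n_t$ be the graphs of $z^n$ and $y^n$ at time $t+\epsilon_n$, where $\epsilon_n\to0$ so quickly that the height $h_n$ of $\beta^n_T$ still tends to infinity. If $|\kappa|\leq1/r$ on $\beta_T^n$, then the part of this graph near its highest point lies above a rectangle of area $r(h_n-r)$. Hence the maximal curvatures tend to infinity. The integral of $z^n$ is $\pi T-A$, so the gradient bound and interior estimates give the regularity of $\alpha^n_t$. If $T=A/\pi$, then $z^n=0$.
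\end{proof}

In the next two results $(\alpha,\beta)$ is a pair on $[0,T]$ of area at most $A$, with $T>A/\pi$, and $\alpha_t$ is $r$-regular for every $t$, where $r\leq1$. Put
\[
t_1=\tfrac12(A/\pi+T),\qquad\delta=T-t_1,\qquad\eta=r/10 .
\]
Call $p\in\beta_t$ \emph{shallow} if $d(p)<\eta$, and let $\cL(t)$ be the length of the set of points of $\beta_t$ that are not shallow. Theorem \ref{deep} and Corollary \ref{length} give positive constants $C_1$ and $L$, depending only on $A,r,T$, such that
\begin{equation}\label{bounds}
\int_{t_1}^T\cL(t)\,dt\leq C_1,\qquad\len\bigl(\beta_t\cap B_1(x)\bigr)\leq L\quad(x\in\R^2,\ t\geq t_1).
\end{equation}

\begin{lem}\label{shallow}
Let $t\geq t_1$. If $p,q\in\beta_t$ are shallow and $|p-q|<\eta$, then $\ell(p,q)\leq L+\cL(t)$.
\end{lem}

\begin{proof}
Join $p$ and $q$ to $\alpha_t$ by shortest paths. Their feet are less than $3\eta<r/2$ apart, so they are joined by an arc of $\alpha_t$ of length less than $6\eta$. This gives a path $\sigma$ in $\Sigma_t$ from $p$ to $q$ of length less than $8\eta$. Let $I$ be the arc from Lemma \ref{topology}(iii). Every shallow point of $I$ is within $\eta$ of $\sigma$, and so lies in $B_1(p)$. Thus $I$ has length at most $L+\cL(t)$.
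\end{proof}

\begin{prop}\label{separate}
There exists $c=c(A,r,T)>0$ such that, for each $x\in\R^2$, the curve $\beta_t$ is $(c,1)$-separated in $B_{R_T}(x)$ at some time $t\leq T-\delta/4$.
\end{prop}

\begin{proof}
We may assume that $x=0$. Define, in this order,
\[
M_0=8C_1/\delta,\qquad K=L+5M_0+2,\qquad R=R_T+K+10 .
\]
Let $\mathcal E(t)=\int_{\beta_t\cap B_R}\kappa^2ds$. By Corollary \ref{length}, $\int_{t_1}^T\mathcal E\,dt\leq C_2$ for some $C_2>0$. Put
\[
M=\max\{1,4C_2/\delta\},\qquad\tau=\min\{(80M)^{-2},\delta/4\}.
\]
All of these constants depend only on $A,r,T$.

We first choose the time. The function $\mu=\cL/C_1+\mathcal E/C_2$ has integral at most $2$ over $[t_1,T]$. Let $t_2\in[t_1,T]$ maximize $\int_{t_1}^t\mu-4(t-t_1)/\delta$. Then $t_2\leq t_1+\delta/2$, and
\[
\int_{t_2}^t\mu\leq4(t-t_2)/\delta\qquad\text{for all }t\in[t_2,T].
\]
By Lemma \ref{short}, $|\kappa|\leq2C_*/\sqrt\tau$ on $\beta_t\cap B_{R-5}$ for $t\in[t_2+\tau/4,t_2+\tau]$. Also $\int_{t_2}^{t_2+\tau}\cL\leq M_0\tau/2$, so there is $t_3\in[t_2+\tau/2,t_2+\tau]$ with $\cL(t_3)\leq M_0$. Note that $t_3\leq T-\delta/4$.

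We claim that $\beta_{t_3}$ is separated in $B_{R_T}$ with a uniform constant. If not, there are pairs $(\alpha^n,\beta^n)$, with the same $A,r,T$, such that $\beta^n$ is not $(1/n,1)$-separated in $B_{R_T}$ at its time $t_3$. Lemma \ref{double} applies on $[t_3-\tau/4,t_3]$. It gives unit speed parametrizations $g_n$ of $\beta^n_{t_3}$ and numbers $u_n,v_n$ such that
\begin{equation}\label{fold}
g_n(u_n+\sigma)-g_n(v_n-\sigma)\to0\quad\text{in }C^1([-K,K]).
\end{equation}

We show that $\ell\bigl(g_n(u_n),g_n(v_n)\bigr)\leq K$ for large $n$. This is clear if the curve is closed and has length at most $2M_0+1$. Otherwise, since $\cL(t_3)\leq M_0$, there is $\sigma\in[0,2M_0+1]$ for which both $g_n(u_n+\sigma)$ and $g_n(v_n-\sigma)$ are shallow. By \eqref{fold} and Lemma \ref{shallow}, these points are within arclength $L+M_0$ of each other when $n$ is large. So $g_n(u_n)$ and $g_n(v_n)$ are within arclength $L+M_0+2(2M_0+1)=K$.

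Changing $v_n$ by a period if necessary, we may therefore assume that $|v_n-u_n|\leq K$. At $\sigma=(v_n-u_n)/2$, the derivative of the function in \eqref{fold} is $2g_n'\bigl((u_n+v_n)/2\bigr)$, which has length $2$. This contradicts \eqref{fold}.
\end{proof}

\begin{mainthm}
Let $A,r>0$ and $T>A/\pi$. Let $(\alpha,\beta)$ be a pair on $[0,T]$ of area at most $A$ such that $\alpha_0$ is $r$-regular and, in the closed case, $\alpha_T$ and $\beta_T$ have length at least $r$. Then $\beta_T$ is $r'$-regular for some $r'=r'(A,r,T)>0$.
\end{mainthm}

\begin{proof}
We may assume that $r\leq1$. Let $\lambda=r/4$. Length does not increase, so in the closed case both curves have length greater than $2\lambda$ at all times. Put $\tau_0=\frac12(T-A/\pi)$. The curve $\alpha_0$ is $(\frac12,\lambda)$-separated in the plane. By Corollary \ref{criterion}, there is $r_1=r_1(A,r,T)\in(0,1]$ such that $\alpha_t$ is $r_1$-regular for all $t\in[\tau_0,T]$.

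The interval $[\tau_0,T]$ is longer than $A/\pi$, so Proposition \ref{separate} applies to the pair on this interval. It gives $c,\tau_1>0$, depending only on $A,r,T$, such that $\beta$ is $(c,\lambda)$-separated in each ball of radius $R_{T-\tau_0}$ at some time in $[\tau_0,T-\tau_1]$. Corollary \ref{criterion}, applied to $\beta$ on $[\tau_0,T]$, shows that $\beta_T$ is $r'$-regular.
\end{proof}

\end{document}
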